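\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{thmintrod}{Theorem}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\area}{area}

\title[The maximum injectivity radius in every signature]{Sharp Lower Bounds for the Maximum Injectivity Radius in Every Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every signature of hyperbolic two-orbifolds without mirrors, orientable or not, we compute the infimum of the radius of a largest embedded disk and find all orbifolds that attain it. We also find the optimal universal bound when mirrors are allowed.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the radius $r(O)$ of a largest embedded disk in a hyperbolic two-orbifold $O$ of finite area. We prove the following.

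\begin{thmintrod}\label{T1}
Every hyperbolic orbifold $O$ without mirrors, orientable or not, satisfies $r(O)\geq\rho(O)$, where $\rho(O)$ is the function of the signature given by \eqref{formula} below. In every signature, $\rho(O)$ is the infimum of $r$. Equality holds if and only if $O$ is a sphere with three singular points, or the twice-punctured projective plane $P$ obtained by gluing the boundary of a regular ideal square antipodally.
\end{thmintrod}

For $a,b,c\in\{2,3,\dots,\infty\}$ with $\frac1a+\frac1b+\frac1c<1$, let $\rho(a,b,c)$ be the positive solution of
\begin{equation}\label{triple}
\sum_{m=a,b,c}\arcsin\frac{\cos(\pi/m)}{\cosh\rho}+3\arcsin\frac1{2\cosh\rho}=\pi,
\end{equation}
and set $\rho(2,2,\infty)=0$. This function increases with each variable. Let $\bar O$ be the closed surface underlying $O$. The \emph{list} $m_1\geq\dots\geq m_\nu$ of $O$ consists of the orders of the singular points (a cusp has order $\infty$), together with $2-\chi(\bar O)$ additional entries $\infty$. We put
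\begin{equation}\label{formula}
\rho(O)=\begin{cases}
\rho(m_1,m_2,m_3)&\text{if }\nu=3,\\
\max\{\rho(m_1,m_4,\infty),\ \rho(m_2,m_3,\infty),\ \rho(m_5,\infty,\infty)\}&\text{if }\nu\geq4,
\end{cases}
\end{equation}
where the last term is omitted if $\nu=4$.

Fanoni \cite{fanoni} showed that orientable orbifolds satisfy $r(O)\geq\rho_T=\rho(2,3,7)\approx0.1877$, with equality only for the $(2,3,7)$ sphere. Theorem \ref{T1} contains this result and replaces $\rho_T$ by the best constant in each signature. For example, the following bounds are optimal:
\begin{align*}
r(O)&>\rho(2,3,\infty)\approx0.378&&\text{unless $O$ is a sphere with three singular points},\\
r(O)&>\rho(2,\infty,\infty)\approx0.671&&\text{if }\chi(\bar O)=0,\\
r(O)&>\rho_S:=\rho(\infty,\infty,\infty)\approx0.987&&\text{if }\chi(\bar O)<0.
\end{align*}

The theorem can be read in terms of symmetries. If $G$ is a group of isometries of a hyperbolic surface $S$, then $r(S/G)$ is the largest radius of an embedded disk that is disjoint from all its other $G$-translates. To treat the full isometry group we must allow reflections, and so mirrors in the quotient. In that setting we do not compute the infimum for each topological type, but we obtain the optimal universal constant.

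\begin{thmintrod}\label{T2}
Every hyperbolic orbifold $O$, possibly with mirrors, satisfies $r(O)\geq\rho_*$, where $\rho_*\approx0.1044$ is the inradius of the triangle with angles $\frac\pi2,\frac\pi3,\frac\pi7$. Equality holds if and only if $O$ is this triangle with mirrored sides.
\end{thmintrod}

The bound $\rho_S=\arcsinh(2/\sqrt3)$ for orientable surfaces without cone points is due to Yamada \cite{yamada}, with other proofs in \cite{fanoni,schwarz}. Theorem \ref{T1} extends it to non-orientable surfaces, where a second extremal surface appears. Parlier \cite{parlier} gave lower bounds for surfaces with boundary. Sharp \emph{upper} bounds for surfaces of each topological type are due to Bavard \cite{bavard}, DeBlois \cite{deblois}, Gendulphe \cite{morse} and DeBlois--Romanelli \cite{dr}. For cusped three-manifolds, see \cite{gendulphe,sabourau}. To our knowledge, in the presence of cone points the infimum was known only for spheres with three singular points, where \eqref{triple} is Fanoni's formula for $r$.

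We borrow two ideas. Adding up the angles between three loops at a maximum point comes from \cite{fanoni}. Looking for a point far from a maximal family of short geodesics comes from \cite{schwarz}.

The article is organized as follows. Section \ref{prelim} gives the upper bound for the infimum and introduces the pieces obtained by cutting along short geodesics. The simplest pieces are treated in Section \ref{three} by an angle count, and the others in Section \ref{four}, mostly by comparing areas. Section \ref{final} proves the two theorems.

\section{Notation and preliminary results}\label{prelim}

An \emph{orbifold} is a finite area quotient of $\mathbb H^2$ by a discrete group $\Gamma$ of isometries. It has \emph{mirrors} if $\Gamma$ contains reflections; we exclude these until the proof of Theorem \ref{T2}. We also use orbifolds with compact geodesic boundary, $X=\tilde X/\Gamma$ with $\tilde X\subset\mathbb H^2$ convex. We denote a point and a lift of it by the same letter, and set
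$$r_x=\tfrac12\min_{\gamma\neq1}d(x,\gamma x).$$
For an orbifold without boundary, $r(O)=\max r_x$.

The \emph{ends} of $X$ are its cone points, cusps and boundary components. The last two kinds have order $\infty$. Filling them in gives a closed surface $\bar X$, and we define the list of $X$ and $\rho(X)$ as in the introduction. The length $\nu$ of the list is the \emph{complexity}. The complement $X^\circ$ of the cone points has Euler characteristic $2-\nu$, and
\begin{equation}\label{gb}
\area(X)=2\pi\Big(\sum_{i=1}^\nu\big(1-\tfrac1{m_i}\big)-2\Big).
\end{equation}

A two-sided simple closed curve in $X^\circ$ is \emph{essential} if it does not bound a disk in $\bar X$ with at most one end. The translates of the axis of its holonomy are then disjoint. The axis projects to a simple closed geodesic, or to a one-sided geodesic traversed twice, or to a segment between two points of order two traversed twice. We call these \emph{admissible geodesics} (compare \cite{fanoni,twz}). Cutting along one creates one or two boundary components, each as long as the admissible geodesic. A one-sided simple closed curve is homotopic to a simple closed geodesic in $X^\circ$.

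We recall some trigonometry (see \cite[Chapter 2]{buser}). Let $z$ generate the stabilizer of a lift of an end, and let $d(x,zx)=2y$. For a cone point of order $m$, a cusp, and a boundary component of length $l$, we have respectively
\begin{equation}\label{disp}
\sinh y=\sin\tfrac\pi m\sinh w,\qquad \sinh y=\tfrac h2,\qquad\sinh y=\sinh\tfrac l2\cosh w.
\end{equation}
Here $w$ is the distance to the lift, and $h$ is the horocyclic distance from $x$ to $zx$. The \emph{half-trace} $t$ of the end is $\cos\frac\pi m$, $1$ or $\cosh\frac l2$. If the loop bounds a monogon around the end, with angle $2\alpha$, then
\begin{equation}\label{mono}
\sin\alpha=t/\cosh y,\qquad\text{and for a boundary component}\quad\cot\alpha=\tanh\tfrac l2\sinh w.
\end{equation}
For $m=2$ the loop is a doubled segment, which we regard as a monogon of angle $0$. For a glide reflection $g$ of translation length $l$, with $d(x,gx)=2y$,
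\begin{equation}\label{glide}
\cosh y=\cosh\tfrac l2\cosh w,\qquad\sinh\tfrac l2=\sinh y\sin\tfrac\varphi2,
\end{equation}
where $w$ is the distance to the axis and $\varphi$ is the angle at $x$ between $gx$ and $g^{-1}x$.

Let $\mu,\beta$ be one-sided simple closed geodesics that meet exactly once, at an angle $\theta\leq\frac\pi2$. Write $s_\mu,c_\mu$ for the hyperbolic sine and cosine of $l(\mu)/2$. A neighborhood of $\mu\cup\beta$ is a projective plane with two holes. Its boundary curves follow two bigons, with angles $\theta$ and $\pi-\theta$. The holonomy of each is the product of the reflections in the perpendicular bisectors of two consecutive sides. So their half-traces are $|t_-|$ and $t_+$, where
\begin{equation}\label{lune}
t_\pm=s_\mu s_\beta\pm c_\mu c_\beta\cos\theta.
\end{equation}
If the first bigon bounds a disk with one end, the two bisectors run into that end, and $t_-\geq0$ is its half-trace.

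\begin{lemma}\label{polygon}
Let $h_k(y)=\arcsin\frac{\cos(\pi/k)}{\cosh y}$. Half the angle sum of a hyperbolic $k$-gon of perimeter at most $2ky$ is at least $kh_k(y)$. Moreover $|h_k'|\leq L_k:=\frac{\cos(\pi/k)}{1+\sin(\pi/k)}$.
\end{lemma}

\begin{proof}
Among polygons with at most $k$ sides and given perimeter, the regular $k$-gon has the largest area \cite{bezdek}. The first claim follows by Gauss--Bonnet. For the second, put $Z=\sinh^2y$ and $v=\sin\frac\pi k$. Then $\cos^2(\pi/k)/h_k'^2=(Z+1)(Z+v^2)/Z\geq(1+v)^2$.
\end{proof}

We have $L_3<0.268$, $L_4<0.415$, $L_5<0.51$ and $L_6<0.578$.

\begin{lemma}\label{bigon}
Consider a region bounded by two geodesic sides of length $2r$, with angles $\omega,\omega'>0$ such that $\sigma=\frac{\omega+\omega'}2<\pi$. Suppose it is a disk with one end of order $b$, or a M\"obius band, in which case we put $b=\infty$. Then
$$\sigma\geq2\arcsin\frac{\cos(\pi/2b)}{\cosh r}.$$
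If $b=\infty$ and equality holds, the region contains a cusp and $\omega=\omega'$.
\end{lemma}

\begin{proof}
For finite $b$, apply Lemma \ref{polygon} to a lift, which is a $2b$-gon. For $b=\infty$, multiplying the translations and rotations along the boundary shows that the holonomy has half-trace $|t|$, where
$$t=\sinh^2r\cos\tfrac{\omega-\omega'}2-\cosh^2r\cos\sigma.$$
We have $|t|\geq1$ and $t>-\cos\sigma>-1$. Hence $1\leq t\leq2\cosh^2r\sin^2\frac\sigma2-1$, which gives both claims.
\end{proof}

A \emph{pants decomposition} of $X$ is a family of disjoint simple closed curves, one- or two-sided, that cuts $X^\circ$ into three-holed spheres. Label each hole by the order of the corresponding end, or by $\infty$ if it comes from a curve. The \emph{value} of the decomposition is the maximum of $\rho(a,b,c)$ over the labels $(a,b,c)$ of its pairs of pants.

\begin{lemma}\label{minmax}
The least value of a pants decomposition of $X$ is $\rho(X)$.
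\end{lemma}

\begin{proof}
Regluing the pants along a spanning tree of the dual graph gives a sphere with $\nu$ holes, labelled by the list of $X$. Conversely, $X$ is obtained from such a sphere by closing the additional holes, in pairs or with cross-caps. So we may assume that $\bar X$ is a sphere, and that $\nu\geq4$.

A chain of pants with $m_1,m_4$ at one extremity and $m_2,m_3$ at the other has value $\rho(X)$. Now take any decomposition. If some pair of pants contains no end, the value is $\rho_S\geq\rho(X)$. Otherwise the pants form a chain. If one of $m_1,m_2,m_3$ is not at an extremity, the value is at least $\rho(m_3,\infty,\infty)\geq\rho(X)$. If all three are at the extremities, two of them are together, which contributes at least $\rho(m_2,m_3,\infty)$. Then either $m_4$ is not at an extremity and contributes $\rho(m_4,\infty,\infty)$, or $m_1$ is paired with an order at least $m_4$ and $m_5$ is not at an extremity. In both cases the value also dominates the other two terms of \eqref{formula}.
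\end{proof}

\begin{prop}\label{pinch}
The infimum of $r$ over the orbifolds with the signature of $O$ is at most $\rho(O)$.
\end{prop}

\begin{proof}
The sphere with three singular points of orders $a,b,c$ has $r=\rho(a,b,c)$ \cite[Section 3.1]{fanoni}. For other signatures, take a decomposition of value $\rho(O)$ and glue hyperbolic pants whose boundary curves all have length $\varepsilon$. Pants with two points of order two degenerate to segments. Each of the others is the double of a polygon that converges, as $\varepsilon\to0$, to a triangle with angles $\frac\pi a,\frac\pi b,\frac\pi c$.

Choose maximum points $x_\varepsilon$. Along a subsequence they lie in the same polygon, and either tend to an ideal vertex or converge. In the first case $r_{x_\varepsilon}\to0$ by \eqref{disp}. In the second, every nontrivial element of the $(a,b,c)$ triangle group is a limit of nontrivial elements of the groups of the pants, so $\limsup r_{x_\varepsilon}\leq\rho(a,b,c)$.
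\end{proof}

Fix $0<\rho\leq\rho_S$ and write $C=\cosh\rho$, $s=\sinh\rho$, so that $C^2\leq\frac73$ and $s^2<C$. We call $X$ a \emph{piece} if its boundary components have length at most $2\rho$ and its admissible geodesics are all longer than $2\rho$. It is \emph{narrow} if every point satisfies $r_x\leq\rho$ or $d(x,\partial X)\leq\rho$.

\smallskip
\emph{Throughout Sections \ref{three} and \ref{four}, $X$ is a narrow piece and $\rho\leq\rho(X)$.}
\smallskip

The loops of length $2r_x$ at a non-singular point $x$ will be called \emph{shortest loops}. Each consists of two radii of an embedded disk (in $\mathbb H^2/\Gamma$), so they are simple and meet only at $x$. In a piece, a shortest loop of length at most $2\rho$ is either one-sided or bounds a monogon around an end.

\section{Pieces of complexity three}\label{three}

We first attach loops to each point of $X$, in a way that takes the boundary into account. This part holds in any complexity.

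\subsection{Contacts}
Define $r_0<\rho$ by $\tanh r_0=\sinh\frac\rho2$. Let $\varepsilon>0$ be less than half the distance between any two boundary lines of $\tilde X$. Choose an increasing homeomorphism $\psi$ of $[0,\infty)$ with $\psi(r)\leq r$, $\psi(r_0)\leq\varepsilon$ and $\psi(\rho)=\rho$. Since $X$ is narrow,
$$F(x):=\min\{r_x,\ \psi^{-1}(d(x,\partial X))\}\leq\rho.$$
Suppose $F(x)=r>0$. A \emph{contact} at $x$ is a pair $\gamma^{\pm1}$ with $d(x,\gamma x)=2r$, or a boundary line of $\tilde X$ at distance $w=\psi(r)$ from $x$. If a line and the generator $z$ of its stabilizer both occur, they count as one contact. The \emph{loop} of a contact is the projection of $[x,\gamma x]$ or of $[x,zx]$.

\begin{lemma}\label{contacts}
The loops of the contacts at $x$ are simple and meet only at $x$. Each is one-sided of length $2r$ or bounds a monogon around an end, and different monogons contain different ends. At a maximum of $F$ there are at least three contacts.
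\end{lemma}

\begin{proof}
Suppose two lifts of the same end give contacts. They are equally far from $x$, in the horocyclic sense for a cusp. (If one contact is a line at distance $w$, its loop is no longer than the other, so this holds in the mixed case too.) Thus the circle, horocycle or equidistant curve through $x$ about the first lift contains a point $x'\in\Gamma x\setminus\langle z\rangle x$. We can take $x'$ at most halfway from $x$ to $z^{\pm1}x$. If $d(x,zx)=2r$, then $d(x,x')<2r$. Otherwise both contacts are lines. Then $w>\varepsilon$, so $r>r_0$ and
$$\sinh\tfrac{d(x,x')}2\leq\cosh r\sinh\tfrac\rho2<\sinh r.$$
Both conclusions contradict $r_x\geq r$.

Next let a line $\ell$ be a contact. Let $Q$ be the quadrilateral with top $[x,zx]$, base on $\ell$, and two legs orthogonal to $\ell$. All its points except $x$ and $zx$ are at distance less than $w$ from $\ell$, so it contains no other orbit point. Consider a segment of length $2r$ between orbit points, or a leg of another such quadrilateral. It is contained in radii of the disjoint disks of radius $r$ about $\Gamma x$, so it does not cross a leg of $Q$. It does not meet the interior of the base, by the previous paragraph, and it meets the top at most once unless it equals the top. So it does not enter $Q$. By symmetry, the top of another quadrilateral cannot cross a leg of $Q$, and so does not enter $Q$ either. Hence $Q$ projects to an embedded monogon that no other loop enters.

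Finally, each contact defines a convex set, $\{p:d(p,\gamma p)\leq2r\}$ or $\{p:d(p,\ell)\leq w\}$, with $x$ on its boundary. This set is either a line or strictly convex. At a maximum of $F$ these sets cover a neighborhood of $x$, and two of them cannot do so.
\end{proof}

\noindent{\sc Notation:} $C_X=\cosh\rho(X)$, $s_X=\sinh\rho(X)$ and $f(m)=\arcsin\frac{\cos(\pi/m)}{C_X}$. As a function of $\frac\pi m\in[0,\frac\pi2]$, $f$ is strictly concave. The loop of a contact is \emph{long} if its length exceeds $2\rho(X)$. This can happen only around a boundary component.

\begin{lemma}\label{gain}
Let the monogon of a contact have angle $2\alpha$, length $2y$ and an end of order $m$. If its loop is not long, then $\alpha\geq f(m)$, and the inequality is strict for a boundary component. If it is long, then
$$y\leq\rho(X)+\log C_X\qquad\text{and}\qquad\alpha\geq f(\infty)+0.28\log C_X.$$
\end{lemma}

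\begin{proof}
The first statement follows from \eqref{mono}. For a long loop, both $w$ and $l/2$ are at most $\rho(X)$. So $\sinh y\leq s_XC_X$, which gives the bound on $y$, and $\cot\alpha\leq s_X^2/C_X$. As $\cot f(\infty)=s_X$,
$$\alpha-f(\infty)\geq\arctan s_X-\arctan\frac{s_X^2}{C_X}\geq\frac{s_X(C_X-s_X)}{C_X^3}.$$
The ratio of the last expression to $\log C_X$ is the value at $\rho(X)$ of $\frac{\tanh v}{\log\cosh v}\cdot\frac{e^{-v}}{\cosh^2v}$. Both factors decrease with $v$, and the value at $\rho_S$ is $0.285\dots$
\end{proof}

\subsection{Counting angles}

\begin{prop}\label{nu3}
If $X$ has complexity three, then it has no boundary and $r(X)=\rho(X)$. Moreover, $X$ is a sphere with three singular points or $X=P$.
\end{prop}

\begin{proof}
Choose three contacts at a maximum point $x$ of $F$, and suppose that $j$ of their loops are one-sided. Consider the boundary cycles of a neighborhood of the three loops, other than the monogons. Their numbers of corners are as follows.
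\begin{itemize}
\item If no two one-sided loops cross at $x$, there is one cycle, with $3+j$ corners.
\item If $j=2$ and the two loops cross, the cycles have $3$ and $2$ corners.
\item If $j=3$ and one, two or three pairs cross, we get respectively $(4,2)$, $(6)$ or $(2,2,2)$.
\end{itemize}
The graph has Euler characteristic $-2$ and $\chi(X^\circ)=-1$. So some complementary region is a disk without ends. It has $k\geq3$ corners, which excludes $(2,2,2)$. A cycle with two corners, if there is one, bounds a region of Euler characteristic zero, to which Lemma \ref{bigon} applies with some $b$.

In every case the list of $X$ consists of the orders of the monogons, $k-3$ entries $\infty$ and, if there is a bigon, the two entries $b$ and $\infty$. By Lemma \ref{bigon} and concavity, half the angle sum of the bigon is at least
$$2f(2b)\geq f(b)+f(\infty),$$
and this inequality is strict for finite $b$. Put $S_k=kf(k)-3f(3)-(k-3)f(\infty)$. By concavity, $0=S_3<S_4<S_5<S_6$.

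Let $q\leq6-k$ be the number of long loops. Each is a side of the $k$-gon. By Lemmas \ref{polygon} and \ref{gain}, half the angle sum of the $k$-gon is at least $kf(k)-qL_k\log C_X$. Adding all the half-angles at $x$ and using \eqref{triple}, we obtain
\begin{equation}\label{count}
\pi\geq\pi+S_k+q(0.28-L_k)\log C_X.
\end{equation}

Suppose $k\geq4$ and $q>0$. Then the list contains $\infty$ twice, so $u=1/C_X$ lies in $[0.65,0.813]$. Since $\arcsin$ is convex,
$$S_4=4\arcsin\tfrac u{\sqrt2}-3\arcsin\tfrac u2-\arcsin u\geq(2\sqrt2-\tfrac32)u-\arcsin u>0.12,$$
where the last inequality needs checking only at the endpoints. On the other hand $q(L_k-0.28)\log C_X<0.27\cdot0.424<0.12$, contradicting \eqref{count}. The cases $k\geq4$, $q=0$ and $k=3$, $q>0$ contradict \eqref{count} directly.

So $k=3$, $q=0$, and all our estimates are equalities. In particular $X$ has no boundary and $r(X)=F(x)=\rho(X)$. If $j=0$, then $X$ is a sphere with three singular points.

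Otherwise $j=2$, and $X$ is a projective plane glued from an equilateral triangle, a monogon of some order $a$, and a bigon with a cusp and equal angles. Because these angles are equal, \eqref{glide} shows that the geodesics homotopic to the two one-sided loops have the same length $l$. By \eqref{lune}, $2\sinh^2\frac l2=1+\cos\frac\pi a$. This determines $X$, since cutting along one of these geodesics leaves a pair of pants. If $a=\infty$, we get $X=P$.

If $a$ is finite, glue in the same pattern an equilateral triangle, a monogon with a cusp, and the quotient of a regular $2a$-gon by its rotation of order $a$. Give all sides length $2r'$, with $r'$ chosen so that the total angle is $2\pi$. As $2f(2a)>f(a)+f(\infty)$, we have $r'>\rho(X)$. The bigon again has equal angles, so by the same argument the resulting orbifold is isometric to $X$. Its three parts are covered by regular polygons of side $2r'$ (with infinitely many sides for the cusp), so the sectors of radius $r'$ at their corners form an embedded disk. This contradicts $r(X)=\rho(X)$.
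\end{proof}

\section{Pieces of complexity at least four}\label{four}

In this section we assume $\nu\geq4$ and reach a contradiction. In most cases, the regions that cover the narrow piece $X$ have too little area. We begin with the regions coming from one-sided loops.

\subsection{One-sided geodesics}
Here a \emph{short geodesic} is a one-sided simple closed geodesic of length at most $2\rho$, and homology means $H_1(\bar X;\mathbb Z/2)$.

\begin{lemma}\label{cross}
Suppose two short geodesics $\mu,\beta$ meet exactly once. Then the bigon with angle $\theta$ in \eqref{lune} bounds a disk with exactly one end, which we call their \emph{lune}. In particular $\mu$ and $\beta$ are homologous. The other boundary curve is essential, and
$$2s_\mu s_\beta>C+t_-,\qquad C>1.28.$$
\end{lemma}

\begin{proof}
We have $-C<s_\mu s_\beta-c_\mu c_\beta<t_-\leq s^2<C$. So the first curve is not essential, and it bounds a disk with at most one end. There is an end, because geodesic bigons do not exist in $\mathbb H^2$. The other curve is essential since $\nu\geq4$, so $t_+>C$. Finally $2s^2\geq2s_\mu s_\beta=t_++t_->C$ forces $C>1.28$.
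\end{proof}

Call a short geodesic \emph{active} if it is homotopic to a shortest loop based at a point that lies on no short geodesic.

\begin{lemma}\label{classes}
At most $2-\chi(\bar X)$ homology classes contain short geodesics. Let $\mu$ be a short geodesic of least length in its class. Then the class contains at most one active geodesic other than $\mu$, and such a geodesic meets $\mu$ exactly once.
\end{lemma}

\begin{proof}
A distance minimizing segment not contained in $\mu$ meets $\mu$ at most once. Otherwise a subsegment would form, with the two arcs of $\mu$, two simple closed curves no longer than $\mu$. One of them is two-sided, hence not essential, hence null-homologous. The other is homologous to $\mu$ and has corners, contradicting minimality.

It follows that arcs of $\mu$ of length at most $l(\mu)/2$ are minimizing. So the least geodesics of two different classes meet at most once, and by Lemma \ref{cross} they are disjoint. This bounds the number of classes. A shortest loop consists of two minimizing segments, so an active geodesic other than $\mu$ meets $\mu$ at most twice. If it is homologous to $\mu$, the number of intersections is odd, hence one.

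Suppose there are two such geodesics $\beta_1,\beta_2$. We claim that they meet once. If not, they meet at least three times. Let $\delta$ be the admissible geodesic that Lemma \ref{cross} provides for $\mu,\beta_1$. It bounds a projective plane $N$ that contains $\mu$, $\beta_1$ and their lune. A projective plane with two holes has only two one-sided simple closed curves up to isotopy \cite{scharlemann}, so $\beta_2$ meets $\delta$. Also, as $\beta_2$ meets $\mu$ once, some arc of $\beta_2$ in the lune has both endpoints on $\beta_1$. Therefore $l(\beta_2)\geq2h+2d$, where, in the pair of pants $N\setminus\beta_1$, $2h$ is the length of the shortest nontrivial arc from $\beta_1$ to itself and $d$ is the distance from $\beta_1$ to $\delta$. With $l=l(\beta_1)$, the trigonometry of pants gives
$$\sinh^2h=\frac{t_-^2+t_+^2+2t_-t_+\cosh l}{\sinh^2l},\qquad\cosh d=\frac{t_-+t_+\cosh l}{\sinh l\,\sqrt{t_+^2-1}}.$$
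Thus $\sinh h\geq t_+/(2sC)$ and $\sinh d>1/t_+$. Since $sC(C-1)<0.94$, we get
$$\cosh(h+d)\geq1+2\sinh h\sinh d>1+\frac1{sC}>C.$$
This contradicts $l(\beta_2)\leq2\rho$ and proves the claim.

So $\mu,\beta_1,\beta_2$ meet pairwise once and determine three lunes. If the geodesics are concurrent, they cut $\bar X$ into these three lunes, whose angles add up to $\pi$. If not, each lune is cut by the third geodesic into two triangles, exactly one of which has no end. This gives at least three triangular regions, and the three remaining sides of edges form a fourth cycle, as for three lines in a projective plane. Any two of the triangles form a bigon, so only one has no end. It lies in all three lunes, and their angles are its angles.

In both cases $\bar X$ is a projective plane, $X$ has three ends, and the angles of the three lunes add up to at most $\pi$. By \eqref{lune}, each angle satisfies $\cos\theta\leq(4-3t_-)/7$. So $\theta>55^\circ$, and $\theta>69^\circ$ unless the end has order two. Hence at least two ends have order two. Then $\rho(X)=\rho(2,\infty,\infty)$ and $C<1.234$, contradicting Lemma \ref{cross}.
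\end{proof}

\begin{lemma}\label{strips}
Fix a homology class. Consider the points that have a one-sided shortest loop of length at most $2\rho$ in this class, and that are farther than $\rho$ from all cone points of order two. If this set has area $2\pi\kappa$, then
\begin{enumerate}
\item $\kappa\leq\min\{C-1,\,0.478\}$;
\item $\kappa\leq0.402$ if $X$ has no cone point of order three;
\item $\kappa\leq\frac2\pi(C-1)$ if $C\leq1.28$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a short geodesic, of length $2\lambda$. By \eqref{glide}, the points with a loop of length at most $2\rho$ homotopic to $\mu$ lie in the image of a strip of length $2\lambda$ and half-width $W$, where $\cosh\lambda\cosh W=C$. The strip has area $4\lambda\sinh W$. From $(1+\lambda^2)(1+\sinh^2W)\leq C^2$ and $\lambda/\cosh\lambda<0.663$ we get
\begin{equation}\label{strip}
4\lambda\sinh W\leq4(C-1),\qquad4\lambda\sinh W\leq2.652\sqrt{s^2-s_\mu^2}.
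\end{equation}
If the class has at most one active geodesic, the first bound proves everything.

Otherwise there are two, $\mu$ and $\beta$, crossing at a point $p$, and $C>1.28$. Center both strips at a lift of $p$. They lie in the disk $B$ of radius $\rho$ about $p$, so $\kappa\leq C-1$. Let $a$ be the order of the end in the lune. By \eqref{strip} and Lemma \ref{cross},
$$2\pi\kappa\leq5.304\sqrt{s^2-s_\mu s_\beta}\leq5.304\sqrt{s^2-\tfrac12(C+t_-)}.$$
The right side increases with $\rho$. At $\rho_S$ it gives $\kappa<0.478$ for $a\geq3$, and $\kappa<0.393$ for $a\geq4$.

If $a=2$, the two lifts of the lune at $p$ are equiangular quadrilaterals. Their centers lie in opposite directions from $p$, at a distance $d$ with $\sinh^2d=s_\mu^2+s_\beta^2$. So $d\leq D:=\arcsinh(\sqrt2\,s)$, where $\rho<D<2\rho$. Take the two disks of radius $\rho-D/2$ centered at distance $D/2$ from $p$ in these directions. They are disjoint, contained in $B$, and within $\rho$ of a point of order two. Hence
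$$\kappa\leq C-1-2\big(\cosh(\rho-D/2)-1\big).$$
This increases with $\rho$, because $D\geq\rho$ and $dD/d\rho\geq1$. At $\rho_S$ it is less than $0.402$.
\end{proof}

\subsection{Comparing areas}
Put
$$\kappa(m)=\sqrt{\frac1{m^2}+\frac{s^2}{m^2\sin^2(\pi/m)}},\qquad\kappa(\infty)=\frac s\pi.$$
This decreases with $m$ and increases with $\rho$. By \eqref{disp}, the points having a loop of length at most $2\rho$ around a singular point of order $m$ cover an area at most $2\pi(\kappa(m)-\frac1m)$. For a boundary component of length $l$, these points and the points within distance $\rho$ of it lie in a neighborhood of width $w$, where $\sinh\frac l2\cosh w=s$ or $w=\rho$. In both cases the area is at most $l\sinh w\leq2s=2\pi\kappa(\infty)$; in the second we use $l\leq2\rho<2$.

Set $\kappa_i=\kappa(m_i)$ if the entry $m_i$ comes from an end. By Lemma \ref{classes}, we can assign the homology classes of short geodesics to distinct additional entries of the list. For these entries let $\kappa_i$ be the number in Lemma \ref{strips}, and for the remaining ones let $\kappa_i=0$. Since $X$ is narrow, the regions above cover it. So \eqref{gb} gives $\sum(1-\kappa_i)\leq2$. All the terms are positive, hence
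\begin{equation}\label{areas}
\kappa_1+\dots+\kappa_j\geq j-2\qquad\text{for all }j\leq\nu.
\end{equation}

Substitution in \eqref{triple} gives the following strict upper bounds for $\cosh\rho(a,b,\infty)$:
$$\begin{array}{c|ccccc}
(a,b)&(6,\infty)&(4,\infty),(5,5)&(3,\infty),(4,4)&(2,\infty),(3,3)&(2,4)\\\hline
\text{bound}&1.481&1.43&1.3661&1.234&1.14
\end{array}$$
In each row of the next table, the bound on $C$ follows from these, from $\rho\leq\rho(X)$ and from \eqref{formula}. The last column then follows from the formula for $\kappa(m)$ and Lemma \ref{strips}. In rows two to four there is no point of order three.
$$\begin{array}{l|c|l}
\text{case}&C\leq&\kappa_1+\dots+\kappa_4\leq\\\hline
m_3\geq4,\ m_4\geq3&\sqrt{7/3}&3(0.479)+0.556\\
m_3\geq7,\ m_4=2&\sqrt{7/3}&3(0.407)+0.764\\
m_2\geq6,\ m_3\in\{5,6\},\ m_4=2&1.481&2(0.402)+0.423+0.741\\
m_2>m_3=4\text{ or }m_2=m_3=5;\ m_4=2&1.43&2(0.402)+0.440+0.715\\
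m_2>m_3=3,\text{ or }(m_2,m_3,m_4)=(4,4,2)&1.3661&2(0.4133)+0.4894+0.6831\\
(m_2,m_3,m_4)=(3,3,3)&1.3661&4(0.4894)\\
(m_2,m_3,m_4)=(3,3,2)&1.234&3(0.435)+0.617\\
m_2\geq4,\ m_3=2&1.234&2(0.358)+2(0.617)\\
m_1\geq5,\ m_2=3,\ m_3=2&1.234&0.318+0.435+2(0.617)\\
\text{list }(4,3,2,2)\text{ or }(3,3,2,2)&1.14&2(0.395)+2(0.57)\\
\text{list }(\infty,2,2,2),\ \bar X=\mathbb{RP}^2&1.234&0.14897+3(0.617)
\end{array}$$
Every sum is less than $2$, contradicting \eqref{areas}.

In the remaining cases $m_3=2$, so $C<1.234$. If $\nu\geq5$ and $m_1\geq3$, then $\kappa_1+\dots+\kappa_5\leq0.435+4(0.617)<3$. If $\nu\geq6$, then $\kappa_1+\dots+\kappa_6\leq6(0.617)<4$. Only the spheres with lists $(m,2,2,2)$ and $(2,2,2,2,2)$ are left.

\subsection{Two special cases}\ \\
\noindent\emph{First special case:} $X$ is a sphere with three points of order two and an end $e$ of order $m\geq3$. Then $\rho(X)=\rho(2,m,\infty)$, and $u=1/C_X$ lies in $[0.81,0.94]$.

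Points close to $e$ have a contact at $e$. Among all points with such a contact, let $x$ maximize $F$. There is another contact at $x$, since otherwise we could move away from $e$. Suppose there is only one other. It is a segment to a point $p$ of order two, and it lies outside the monogon of $e$. So it does not follow the inward normal of the circle, horocycle or equidistant curve about $e$ through $x$. This curve is convex, so it has points arbitrarily close to $x$ that are farther from $p$ than $x$ is. Such a point is again a maximizer and has a single contact, which we have just excluded.

So $x$ has contacts at $e$ and at two points of order two. The rest of $X$ is a disk with three corners that contains the third point of order two, and it lifts to a hexagon. Let $q=1$ if the loop around $e$ is long, and $q=0$ otherwise. Lemmas \ref{polygon} and \ref{gain} give
$$\pi\geq f(m)+3f(6)-0.298\,q\log C_X.$$
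Since $\pi=f(m)+f(\infty)+3f(3)$, this says
\begin{equation}\label{special}
3\big(\arcsin\tfrac{\sqrt3u}2-\arcsin\tfrac u2\big)-\arcsin u\leq0.298\,q\log C_X.
\end{equation}
The first term divided by $u$ is a power series with nonnegative coefficients, and it exceeds $1.33$ at $u=0.81$. So the left side exceeds $1.33u-\arcsin u$, which is positive on $[0.81,0.94]$. Hence $q=1$ and $m=\infty$. But then $u<0.811$, so the left side of \eqref{special} exceeds $0.13$ while the right side is less than $0.07$.

\medskip
\noindent\emph{Second special case:} $X$ is a sphere with five points of order two. Its area is $\pi$, and every point is within $\rho$ of a cone point. The Voronoi decomposition of the cone points has five faces and vertices of degree at least three, so it has at most nine edges. Joining each cone point to the vertices of its cell cuts $X$ into at most $18$ triangles. Their angles $\omega_i$ at the cone points add up to $5\pi$.

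Each triangle is contained in the isosceles triangle with apex angle $\omega_i$ and legs $\rho$, which has area $2\arctan(C\tan\frac{\omega_i}2)-\omega_i$. This is a concave function of $\omega_i\in[0,\pi)$ that vanishes at $0$. Therefore
$$\pi\leq36\arctan\big(C\tan\tfrac{5\pi}{36}\big)-5\pi.$$
This gives $C\geq\tan30^\circ/\tan25^\circ>1.238$, whereas $C<1.234$.

\medskip
All cases are now excluded, which proves the following.

\begin{prop}\label{nu4}
No narrow piece with $\rho\leq\rho(X)$ has complexity at least four.
\end{prop}

\section{The infimum of the maximum injectivity radius}\label{final}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\rho=\rho(O)$ and suppose $r(O)\leq\rho$. Cut $O$ along a maximal family of disjoint admissible geodesics of length at most $2\rho$. The components are pieces. They are narrow, since a point of a piece with $r_x>\rho$ and $d(x,\partial X)>\rho$ would be the center of an embedded disk in $O$ of radius greater than $\rho$.

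Choose a pants decomposition of least value in each piece. Together with the cutting curves, these give a pants decomposition of $O$, in which a segment between two points of order two contributes a pair of pants of value $0$. By Lemma \ref{minmax}, some piece satisfies $\rho(X)\geq\rho$. By Propositions \ref{nu3} and \ref{nu4}, this piece has no boundary. So $X=O$, $r(O)=\rho(O)$, and $O$ is a sphere with three singular points or $P$. With Proposition \ref{pinch}, this proves the inequality and its sharpness.

Spheres with three singular points give equality by \cite[Section 3.1]{fanoni}. It remains to check that $r(P)\leq\rho_S$. Take the ideal square with vertices $-1,0,1,\infty$ in the upper half-plane. By symmetry it is enough to consider points $z$ with $0\leq\operatorname{Re}z\leq1$ and $|z-1|\geq\sqrt2$. Let $v=\operatorname{Im}z$. The cusp at $\infty$ has width $4$, so if $v\geq\sqrt3$ then $\sinh r_z\leq2/v\leq2/\sqrt3$. The geodesic $|z-1|=\sqrt2$ is the axis of a side pairing, a glide reflection with $\cosh\frac l2=\sqrt2$. If $v\leq\sqrt3$, the distance $w$ to this axis satisfies
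$$\sinh w=\frac{|z-1|^2-2}{2\sqrt2\,v}\leq\frac{v^2-1}{2\sqrt2\,v}\leq\frac1{\sqrt6}.$$
By \eqref{glide}, $\cosh^2r_z\leq\frac73=\cosh^2\rho_S$.
\end{proof}

We now allow mirrors. Let $\Gamma^+\subset\Gamma$ be the orientation preserving subgroup, and let $O^+=\mathbb H^2/\Gamma^+$.

\begin{lemma}\label{double}
Every orbifold satisfies $r(O^+)\leq2r(O)$.
\end{lemma}

\begin{proof}
Let $r=r(O)$. Suppose that, for some $\varepsilon>0$, all nontrivial elements of $\Gamma^+$ move a point $x$ by more than $4r+2\varepsilon$. Some nontrivial $g\in\Gamma$ moves $x$ by at most $2r$. Then $g\notin\Gamma^+$ and $g^2=1$, so $g$ is a reflection, in a line at distance $\delta\leq r$ from $x$.

Move $x$ away from this line by $r-\delta+\varepsilon$, to a point $y$. Some nontrivial $h\in\Gamma$ moves $y$ by at most $2r$, and $h\neq g$. We have $d(x,hx)\leq4r-2\delta+2\varepsilon$ and $d(gx,hx)\leq4r+2\varepsilon$. One of $h$ and $g^{-1}h$ lies in $\Gamma^+$, a contradiction.
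\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose $O^+$ is not the $(2,3,7)$ sphere. By \eqref{formula} and monotonicity, $\rho(O^+)$ is at least one of $\rho(2,3,8)$, $\rho(2,4,5)$ and $\rho(3,3,4)$. For these three triples, the left side of \eqref{triple} exceeds $\pi$ when $\cosh\rho=1.025$. So $r(O^+)>0.22$ by Theorem \ref{T1}, and $r(O)>0.11>\rho_*$ by Lemma \ref{double}.

The only nontrivial isometry of the $(2,3,7)$ sphere exchanges its two triangles. So if $O^+$ is this sphere, either $O=O^+$ and $r(O)=\rho_T>\rho_*$, or $O$ is the mirrored triangle and $r(O)=\rho_*$.
\end{proof}

\end{document}
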